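# Bowen's formula for every stable slice of a solenoid, without thinness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bortolotti and Silva proved Bowen's formula for every stable slice of an intrinsically transversal solenoid, assuming very strong contraction and a nearly conformal base. We remove the first assumption. For $C^\infty$ maps we remove both. For real-analytic three-dimensional solenoids in triangular form we also remove transversality, which settles the dimension part of a problem of Mohammadpour, Przytycki and Rams.

## 1. Introduction

Let $E\subset\mathbb R^p$ and $E'\subset\mathbb R^d$ be bounded open convex sets, and let $\mathcal M=\mathbb T^l\times E\times E'$. Consider
$$T(x,y,z)=(\varphi(x),\nu(x,y),\psi(x,y,z)),$$
of class $C^{1+\alpha}$ near $\overline{\mathcal M}$, where $0<\alpha\le1$ and $T(\overline{\mathcal M})\subset\mathcal M$. We assume throughout that

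- $\varphi$ is $N$-to-one and $\|(D\varphi)^{-1}\|<1$;
- $D_y\nu$ is conformal, with norm $\lambda(x,y)\in(0,1)$;
- $\kappa:=\|D_z\psi\|<\lambda$ at every point.

We allow $d=0$, and $T$ need not be injective unless stated.

Let $\Delta=\bigcap_nT^n(\overline{\mathcal M})$, let $\Delta(x)$ be its slice over $x$, and put $\rho(x,y,z)=(x,y)$. Let $d_0$ be the root of Bowen's equation $P(d_0\log\lambda)=0$. We write $\dim A=t$ when the Hausdorff and box dimensions of $A$ both equal $t$.

Each backward itinerary $a$ defines an unstable leaf, whose $\rho$-projection is the graph of a function $g_a:\mathbb R^l\to E$. A *contact* is a triple $(x,a,b)$ with $a\ne b$ and $g_a(x)=g_b(x)$. The map $T$ is *intrinsically transversal* if $D(g_a-g_b)(x)$ is surjective at every contact. A $C^\infty$ map has *finite contact* if at every contact some derivative of $g_a-g_b$ is nonzero.

### Previous results

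**Dimension three** ($l=p=d=1$). The first results are due to Bothe [Bo] and Simon [Si]. Hasselblatt and Schmeling [HS] treated thin linear solenoids, allowing finite contact, and Rams [Ra] studied thick linear ones. The best nonlinear result is due to Mohammadpour, Przytycki and Rams [MPR]. They prove $\dim\Delta(x)=d_0$ for every $x$ under transversality and the thinness condition $\int\log(\lambda|\varphi'|)\,d\mu<0$, where $\mu$ is the equilibrium state of $d_0\log\lambda$. Thinness forces $d_0<1$. They pose the general real-analytic, non-transversal case as a challenge.

**Higher dimensions.** Bortolotti and Silva treated almost every slice in [BS1] and every slice in [BS2]. The theorem of [BS2] requires a transversal $C^2$ embedding and two further conditions:

- their condition $\mathcal T^*$, which includes $\sup\lambda<N^{-\max(l,2)}$ and so forces $d_0<1/\max(l,2)$;
- their condition $\mathcal E^*$, namely $\overline\beta^{\,l}<N^{1/2}\underline\beta^{\,p}$, where $\underline\beta$ and $\overline\beta$ are the extreme expansion rates of $\varphi$.

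**Constant linear parts.** For maps $(Nx,Ay+u(x))$ over the circle, Ren [R1, R2] proved dimension dichotomies when $u$ is analytic and $A$ is a real scalar or a complex scalar with irrational rotation. Galli, Passaglia and Ulliana [GPU] treat arbitrary contracting $A$, for almost every $u$ and almost every slice.

### New results

**Theorem A.** Suppose that one of the following holds.

- **(a)** $T$ is intrinsically transversal, and either $p>l$ or $\|D\varphi\|\,\|(D\varphi)^{-1}\|^{1+\alpha}<1$ everywhere.
- **(b)** $T$ is intrinsically transversal and $C^\infty$.
- **(c)** $T$ is $C^\infty$ with finite contact, and $p=1$ or $d_0\le1$.

Then, for every $x\in\mathbb T^l$,
$$\dim\rho\Delta(x)=\min(d_0,p),\qquad \dim\rho\Delta=l+\min(d_0,p).$$
If $d_0\le p$, then also $\dim\Delta(x)=d_0$ for every $x$, and $\dim\Delta=l+d_0$.

Case (a) contains the theorem of [BS2] with $\mathcal T^*$ deleted. Indeed $N\le\overline\beta^{\,l}$, so for $p\le l$ condition $\mathcal E^*$ implies $\overline\beta<\underline\beta^{\,2}$. The inequality in (a) is automatic for $l=1$, so the thinness condition of [MPR] is also unnecessary. Case (b) deletes both $\mathcal T^*$ and $\mathcal E^*$.

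**Theorem B.** Under the hypotheses of Theorem A, suppose that $d_0>p$, that $T$ is an embedding, and that $D_z\psi$ is conformal. Define $d_1$ by
$$P\big(p\log\lambda+(d_1-p)\log\kappa\big)=0.$$
Then $\dim\Delta(x)=d_1$ for every $x$, and $\dim\Delta=l+d_1$.

**Theorem C.** Let $l=p=1$ and let $T$ be real-analytic. Then either $\rho\Delta$ is the graph of an analytic function on the circle, or (c) holds. If $d=1$ and $T$ is an embedding, the first alternative is impossible.

Thus every real-analytic embedded three-dimensional solenoid of the above form has the expected dimension on every slice. In particular it satisfies the conjecture of [HS] that the stable and unstable dimensions add.

We do not remove the inequality in (a) in finite smoothness. Our theorems also do not contain the results of [R2, GPU] on fibres of dimension larger than the base.

### Method

We consider slices, and projections of slices, whose entropy dimension is as small as possible. Hochman's inverse theorem shows that, unless the dimension is full, any two of them carry the same information. On the other hand, finitely many of them separate itineraries exponentially. These facts exclude a dimension drop.

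Comparing two projections of equal dimension by a sumset argument is an idea of Wu [W], developed for surface repellers in [LPTX]. Bounding components by cylinders follows [BHR], and the use of exponential separation follows [H1].

## 2. Leaves and holonomy

The constants $C,c>0$ may change from line to line, but do not depend on words, points or scales. Logarithms are in base 2.

Lift the inverse branches of $\varphi$ to diffeomorphisms $\tau_1,\dots,\tau_N$ of $\mathbb R^l$. Choose $1<\beta\le\beta_+$ with $\|D\tau_i\|\le\beta^{-1}$ and $\|(D\tau_i)^{-1}\|\le\beta_+$. Fix a closed ball $X\supset[0,1]^l$ with $\tau_iX\subset X$ for all $i$.

Let $\Sigma=\{1,\dots,N\}^{\mathbb N}$, with shift $\sigma$, prefixes $a|n$ and cylinders $[w]$. For $w=w_1\dots w_n$ put
$$\tau_w=\tau_{w_n}\circ\dots\circ\tau_{w_1},\qquad f_{w,x}=\nu(\tau_{w|1}x,\cdot)\circ\dots\circ\nu(\tau_{w|n}x,\cdot).$$
Then $g_a(x)=\lim_nf_{a|n,x}(y)$, the set $\rho\Delta(x)$ is identified with $\{g_a(x):a\in\Sigma\}$, and
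$$g_{wa}(x)=f_{w,x}(g_a(\tau_wx)).$$
Put $\lambda_w=\sup_{X\times\overline E}\|Df_{w,x}(y)\|$, so that $P(s\log\lambda)=\lim\frac1n\log\sum_{|w|=n}\lambda_w^s$. Fix $y_0\in E$ and write $\widehat f=(f-f(y_0))/\|Df(y_0)\|$.

We use the standard distortion estimates, which follow from the chain rule and summation of geometric series.

- We have $\|Df_{w,x}(y)\|\asymp\lambda_w$ and $c\lambda_v\lambda_w\le\lambda_{vw}\le\lambda_v\lambda_w$.
- As $f$ ranges over all compositions of maps $\nu(x_j,\cdot)$, the maps $\widehat f$ are bounded in $C^{1+\alpha}$, and $\|D\widehat f\|\asymp1$. By conformality they are uniformly bi-Lipschitz on small balls.
- The maps $x\mapsto f_{w,x}(y)$ are uniformly Lipschitz. The $g_a$ are bounded in $C^{1+\alpha}(X)$ and depend continuously on $a$ in $C^1(X)$.
- If $T$ is $C^\infty$, these bounds and this continuity hold in every $C^r$. The derivatives of $\tau_w$ of orders $1,\dots,r$ are $O_r(\beta^{-|w|})$.

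**Lemma 1.** For $x,x'\in X$ there are conformal matrices $B_a(x,x')$, continuous in $a$, with $\|B_a^{\pm1}\|\le C$ and $\|B_a-I\|\le C|x-x'|^\alpha$, such that
$$g_b(x')-g_a(x')=B_a(x,x')\big(g_b(x)-g_a(x)\big)+o(\lambda_w)$$
uniformly for $a,b\in[w]$ as $|w|\to\infty$. If $T$ is $C^\infty$, the maps $B_a(x,\cdot)$ are bounded in every $C^r$.

*Proof.* Put $M_j(x)=D_y\nu\big(\tau_{a|j}x,\,g_{\sigma^ja}(\tau_{a|j}x)\big)$ and $P_j=M_1\cdots M_j$. Then $P_n(x')P_n(x)^{-1}=R_1\cdots R_n$, where
$$R_j=P_{j-1}(x)M_j(x')M_j(x)^{-1}P_{j-1}(x)^{-1}.$$
Conjugation by a conformal matrix preserves norms. Hence $\|R_j^{\pm1}-I\|\le C(\beta^{-j}|x-x'|)^\alpha$. In the smooth case, $\|R_j-I\|_{C^r}\le C_r\beta^{-j}$ as a function of $x'$. So $B_a=\prod_jR_j$ has the stated bounds and regularity.

For $w=a|n$, the matrix $Df_{w,x'}(y)Df_{w,x}(y)^{-1}$ is a product of the same kind. Its $j$th factor obeys the same bound and tends uniformly to $R_j$ as $n\to\infty$. Thus $Df_{w,x'}(y)=(B_a+o(1))Df_{w,x}(y)$. Integrate this along the segment from $g_{\sigma^na}(\tau_wx)$ to $g_{\sigma^nb}(\tau_wx)$. Replacing $x$ by $x'$ in the endpoints costs $O(\lambda_w\beta^{-n})$. ∎

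## 3. Minimal entropy

By using blocks of a fixed length as letters, assume $\lambda_i\le1/2$ for every letter. Fix $s>0$ and a Bernoulli measure $\theta$ on $\Sigma$ with positive weights such that
$$\theta[w]\le\lambda_w^s\quad\text{for all }w.\tag{1}$$

For a bounded random vector $G$ on $(\Sigma,\theta)$, put $[G]_n=\lfloor2^nG\rfloor$ and $H_n(G)=H([G]_n)$, where $H$ is Shannon entropy. We use the same notation for measures. The entropy $H_n$ changes by $O(1)$ under translations, perturbations of size $O(2^{-n})$, and uniformly locally bi-Lipschitz maps.

For $1\le q\le p$, let $\mathcal P_q$ be the $C^1$-closure of the maps $\pi\circ\widehat f$. Here $f$ is any composition of maps $\nu(x_j,\cdot)$, possibly empty, and $\pi:\mathbb R^p\to\mathbb R^q$ is linear with $\pi\pi^{\mathsf T}=I$.

A *$q$-state* is an element $\zeta=(x,\Phi)$ of the compact space $\mathcal Z_q=X\times\mathcal P_q$. Put
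$$G_\zeta(a)=\Phi(g_a(x)),\qquad W_\zeta(a)=\ker D\Phi(g_a(x)),\qquad \zeta w=\big(\tau_wx,\widehat{\Phi\circ f_{w,x}}\big).$$
Then
$$G_\zeta(wa)=\text{const}+r_{\zeta,w}\,G_{\zeta w}(a),\qquad r_{\zeta,w}\asymp\lambda_w.\tag{2}$$

Let $\xi_j(a)$ be the shortest prefix $w$ of $a$ with $\lambda_w\le2^{-j}$. Then $\lambda_{\xi_j}\asymp2^{-j}$ and $H([G_\zeta]_j\mid\xi_j)\le C$. Conditioning on $\xi_j$ and using (2) gives
$$H_{j+k}(G_\zeta)-H_j(G_\zeta)\ge\mathbb E\,H_k(G_{\zeta\xi_j})-C.\tag{3}$$
Put $e_q(k)=\inf_{\zeta\in\mathcal Z_q}H_k(G_\zeta)$. By (3), $e_q-C$ is superadditive. Hence
$$\gamma_q=\lim_k e_q(k)/k\in[0,q]$$
exists, and $e_q(k)\le k\gamma_q+C$. Set $e_0=\gamma_0=0$. Sections 3–5 prove the following.

**Proposition 2.** Under (a) or (b), $\gamma_p\ge\min(s,p)$. If $T$ is $C^\infty$ with finite contact, then $\gamma_p\ge\min(s,1)$.

Define the excess $\operatorname{ex}_k(\zeta)=H_k(G_\zeta)-e_q(k)\ge0$. Summing (3) gives
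$$\frac1n\sum_{j<n}\mathbb E\operatorname{ex}_k(\zeta\xi_j)\le \frac knH_n(G_\zeta)-e_q(k)+C+\frac{qk^2}n.\tag{4}$$

Let $m=\sum_i\theta[i]\,(\tau_i)_*m$ be the stationary probability on $X$, and let $X_0=\bigcup_i\tau_iX_0$ be its support. Iterated preimages under $\varphi$ are dense, so $X_0+\mathbb Z^l=\mathbb R^l$. By Baire's theorem $X_0$ has nonempty interior. By invariance, this interior is dense in $X_0$.

**Lemma 3.** There is a sequence $n_i\to\infty$ such that, for $m$-almost every $x$ and every $q$, some $q$-state $\zeta$ over $x$ satisfies $H_{n_i}(G_\zeta)/n_i\to\gamma_q$.

*Proof.* Choose $\zeta_n\in\mathcal Z_q$ with $H_n(G_{\zeta_n})\le n\gamma_q+C$. Since $\lambda_i\le1/2$, there is $c>0$ such that every prefix $a|i$ with $i<cn$ occurs among the $\xi_j(a)$, $j<n$.

Let $\Lambda_q$ be a weak limit point of the laws of $\zeta_n(a|i)$, where $a\sim\theta$ and $i$ is a uniform integer in $[0,cn)$. Its $X$-marginal is $m$, because the $\tau_i$ are contractions. Each $\operatorname{ex}_k$ is within $C$ of a continuous function, so (4) gives
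$$\int\operatorname{ex}_k\,d\Lambda_q\le c^{-1}(k\gamma_q-e_q(k))+C=o(k).$$
Choose a subsequence along which $\operatorname{ex}_k/k\to0$ almost everywhere for each $\Lambda_q$. ∎

Call the points $x$ of Lemma 3 *typical*. Fix a nonprincipal ultrafilter $\mathcal U$ containing $\{n_i\}$, and put
$$\mathsf d(G)=\lim_{\mathcal U}\frac{H_n(G)}n,\qquad\langle t_j\rangle=\lim_{\mathcal U}\frac1n\sum_{j<n}t_j.$$
The mean $\langle\cdot\rangle$ is shift-invariant on bounded sequences. We have
$$\langle H([G]_{j+k}\mid[G]_j)\rangle=k\,\mathsf d(G),\qquad \mathsf d(G)=\sum_{|w|=n}\theta[w]\,\mathsf d(G(w\,\cdot)).\tag{5}$$
Call a $q$-state *minimal* if $\mathsf d(G_\zeta)=\gamma_q$. By (2) and (5), if $\zeta$ is minimal then so is every $\zeta w$.

In proving Proposition 2 we may assume $\gamma_p<p$. **From now on, $q$ is the smallest maximiser of $t-\gamma_t$ on $\{0,\dots,p\}$.** Then $q\ge1$, and
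$$t+\gamma_{q-t}>\gamma_q\quad(1\le t\le q),\qquad\gamma_{q+t}\ge\gamma_q+t\quad(1\le t\le p-q).\tag{6}$$
For the finite contact assertion we may assume $\gamma_p<1$, which forces $q=p$.

## 4. Minimal states carry the same information

For states $\zeta=(x,\Phi)$ and $\zeta'=(x',\Phi')$, put
$$L_a=D\Phi(g_a(x)),\qquad L'_a=D\Phi'(g_a(x'))B_a(x,x').$$
These maps are surjective, with singular values comparable to 1, and are continuous in $a$. By Lemma 1, uniformly for $a,b\in[w]$,
$$\begin{aligned}G_\zeta(b)-G_\zeta(a)&=L_a(g_b(x)-g_a(x))+o(\lambda_w),\\ G_{\zeta'}(b)-G_{\zeta'}(a)&=L'_a(g_b(x)-g_a(x))+o(\lambda_w).\end{aligned}\tag{7}$$
Write $\pi_V$ for the orthogonal projection onto a subspace $V$.

**Lemma 4.** If $\zeta,\zeta'$ are minimal $q$-states, then $W_{\zeta'}(a)=B_a(x,x')W_\zeta(a)$ for every $a$.

*Proof.* Put $V=(\ker L_a)^\perp$ and $V'=(\ker L'_a)^\perp$, and write $\dim(V+V')=q+t(a)$. We must show $t(a)=0$.

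Let $w=\xi_j(a)$, and let $G$ be the random vector of the $p$-state $(x,\widehat{\mathrm{id}})w$. Submodularity of entropy gives
$$\begin{aligned}H_k(\pi_VG)+H_k(\pi_{V'}G)&\ge H_k(\pi_{V+V'}G)+H_k(\pi_{V\cap V'}G)-C(a)\\&\ge e_{q+t(a)}(k)+e_{q-t(a)}(k)-C(a),\end{aligned}$$
where $C(a)<\infty$ depends only on $V$ and $V'$.

For fixed $k$ and all large $j$, (7) shows that the left side equals $H_k(G_{\zeta w})+H_k(G_{\zeta'w})+O(1)$. Excesses are nonnegative, so (4) and minimality give
$$\mathbb E\big(e_{q+t(a)}(k)+e_{q-t(a)}(k)-2e_q(k)-C(a)\big)^+=o(k).$$
By Fatou's lemma, $\gamma_{q+t(a)}+\gamma_{q-t(a)}\le2\gamma_q$ almost surely. By (6), $t(a)=0$ almost surely. Continuity and the full support of $\theta$ give $t(a)=0$ everywhere. ∎

For a probability $\mu$ on $[0,1)^q$, a *random level-$i$ component* $\mu_i$ is obtained by choosing a dyadic cube of level $i$ according to $\mu$, conditioning on it, and rescaling it to $[0,1)^q$. Telescoping gives, for $i$ uniform in $\{0,\dots,M\}$,
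$$H_M(\mu)/M=\mathbb E\,H_k(\mu_i)/k+O(k/M).\tag{8}$$

**Hochman's inverse theorem** [H2, Theorem 2.8]. *For every $\varepsilon>0$ and every sufficiently large $k$ there is $\delta>0$ such that the following holds for all large $M$. If $\mu,\mu'$ are probabilities on $[0,1)^q$ with $H_M(\mu*\mu')<H_M(\mu)+\delta M$, then there are subspaces $V_0,\dots,V_M\subset\mathbb R^q$ such that, with probability greater than $1-\varepsilon$ over $i$ and the components,*

- *$H_k(\mu_i)\ge H_k(\pi_{V_i^\perp}\mu_i)+k\dim V_i-\varepsilon k$, and*
- *$\mu'_i$ gives mass at least $1-\varepsilon$ to the $\varepsilon$-neighbourhood of a translate of $V_i$.*

**Proposition 5.** If $\zeta,\zeta'$ are minimal $q$-states, then $\mathsf d(G_\zeta,G_{\zeta'})=\gamma_q$.

*Proof.* Put $\delta_0=\mathsf d(G_\zeta,G_{\zeta'})-\gamma_q\ge0$. Choose, in this order, a large integer $k_0$, the number $\varepsilon=2^{-k_0}$, a large $k$, the corresponding $\delta$, a large $M$, and a large $K$. The constants below are independent of these choices.

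*Step 1: localisation.* By Lemma 4, $L'_a=A_aL_a$, where $A_a$ is invertible and continuous in $a$. By (5), there are arbitrarily long words $v$ on whose cylinder the pair $(G_\zeta,G_{\zeta'})$ has $\mathsf d\ge\gamma_q+\delta_0$. Fix $a^*\in[v]$ and put
$$G=r_{\zeta,v}^{-1}G_\zeta(v\,\cdot),\qquad U=r_{\zeta,v}^{-1}A_{a^*}^{-1}G_{\zeta'}(v\,\cdot)-G.$$
Then $G$ is a translate of $G_{\zeta v}$, and
$$\mathsf d(G)=\mathsf d(G+U)=\gamma_q,\qquad\mathsf d(G,U)\ge\gamma_q+\delta_0.$$
If $v$ is long enough, (7) and the continuity of $A_a$ give
$$\operatorname{diam}U([w])\le2^{-KM}\lambda_w\quad\text{for every word }w.\tag{9}$$

Translate $G$ and $U$ by independent uniform vectors in $[0,1]^q$. Each entropy below is computed for fixed translations and then averaged over them. This does not affect (5).

*Step 2: local independence.* By the chain rule, conditioning on $\xi_j$, and (9),
$$\begin{aligned}\sum_{t<K}H\big([G]_{j+(t+1)M}\mid[G]_{j+tM},[U]_{j+(t+1)M}\big)&\ge H\big([G]_{j+KM}\mid[G]_j,[U]_{j+KM}\big)\\&\ge H([G]_{j+KM}\mid\xi_j)-C\\&\ge e_q(KM)-C.\end{aligned}$$
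Put $\mathcal F_j=([G]_j,[U]_j)$. Taking means, we obtain for large $K$
$$M\gamma_q\ge\langle H([G]_{j+M}\mid\mathcal F_j)\rangle\ge\langle H([G]_{j+M}\mid[G]_j,[U]_{j+M})\rangle\ge M\gamma_q-M^{-2}.\tag{10}$$
So the mutual information of $[G]_{j+M}$ and $[U]_{j+M}$ given $\mathcal F_j$ has mean at most $M^{-2}$. By Pinsker's inequality, their conditional joint law has mean total variation distance $O(1/M)$ from the product of its marginals.

Let $\mu,\mu'$ be the conditional laws of $2^jG-[G]_j$ and $2^jU-[U]_j$ given $\mathcal F_j$. Write $\mathbf E$ and $\mathbf P$ for averages over the atom of $\mathcal F_j$, the translations, and $j$.

Given $\mathcal F_j$, the sum $[G]_{j+M}+[U]_{j+M}$ lies in a fixed set of at most $2^{q(M+1)}$ points. Two laws on that set at total variation distance $t$ have entropies differing by at most $1+q(M+1)t$. Therefore
$$\mathbf EH_M(\mu*\mu')\le\langle H([G+U]_{j+M}\mid\mathcal F_j)\rangle+C\le M\gamma_q+C\le\mathbf EH_M(\mu)+C.$$
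The middle inequality uses $H([G+U]_j\mid\mathcal F_j)\le C$. Also, (5) applied to $(G,U)$, together with (10), gives $\mathbf EH_M(\mu')\ge M\delta_0$.

*Step 3: the inverse theorem.* We always have $H_M(\mu*\mu')\ge H_M(\mu)-C$. By Markov's inequality, the inverse theorem applies outside an event of probability at most $C/(\delta M)<\varepsilon$. On that event set all $V_i=0$. From here on, the averages also include $i$ and the components.

A measure with mass at least $1-\varepsilon$ in an $\varepsilon$-ball has $H_{k_0}\le C$. Thus (8), applied to $\mu'$ with $k_0$ in place of $k$, gives
$$\delta_0\le q\,\mathbf P(V_i\ne0)+O(1/k_0).\tag{11}$$

The component $\mu_i$ is the rescaled law of $G$ given $\mathcal H=([G]_{j+i},[U]_j)$, and $V_i$ is determined by $\mathcal H$. Let $\ell=\lceil\log k\rceil$. Because of the random translations, $\mathcal H$ is constant on the cylinder $[\xi_{j+i+\ell}]$ with probability $1-O(1/k)$.

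On such a cylinder, (2) shows that $\pi_{V_i^\perp}G$ is a copy of the random vector of a $(q-\dim V_i)$-state, scaled by a factor comparable to $2^{-j-i-\ell}$. Conditioning on these cylinders gives
$$\mathbf EH_k(\pi_{V_i^\perp}\mu_i)\ge\mathbf E\,e_{q-\dim V_i}(k)-O(\log k).$$
Combining this with (8), (10) and the first conclusion of the inverse theorem, we get
$$\gamma_q\ge\mathbf E\big(\dim V_i+\gamma_{q-\dim V_i}\big)-O(\varepsilon).$$
By (6), $\mathbf P(V_i\ne0)=O(\varepsilon)$. Letting $k_0\to\infty$ in (11) gives $\delta_0=0$. ∎

## 5. Exponential separation

Fix a typical $x_0$ in the interior of $X_0$ and a minimal $q$-state $\zeta_0$ over it. Put $Y(a)=g_a(x_0)$. There is also a minimal $p$-state over $x_0$, so $\mathsf d(Y)=\gamma_p$.

**Lemma 6.** Under the hypotheses of Proposition 2 and the reductions after (6), there are minimal $q$-states $\zeta_1,\dots,\zeta_K$ and a constant $C_0$ with the following property. The vector $Z=(Y,G_{\zeta_1},\dots,G_{\zeta_K})$ satisfies $|Z(a)-Z(b)|\ge2^{-C_0n}$ whenever the longest common prefix of $a\ne b$ has length $n\ge C_0$.

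*Proof of Proposition 2, given Lemma 6.* The vector $G_{\zeta_0}$ is a Lipschitz function of $Y$. By Proposition 5, $H([G_{\zeta_i}]_n\mid[G_{\zeta_0}]_n)/n\to0$ along $\mathcal U$. Hence $\mathsf d(Z)=\mathsf d(Y)=\gamma_p$.

Fix an integer $R>C_0+1$. Since $|\xi_j|\le j$, for large $j$ the word $\xi_j$ is determined by $[Z]_{Rj}$ and the first $\lceil C_0\rceil$ letters. By (1) and (2),
$$H_{Rj}(Z)\ge H(\xi_j)+H([Y]_{Rj}\mid\xi_j)-C\ge sj+e_p((R-1)j)-C.$$
Thus $R\gamma_p\ge s+(R-1)\gamma_p$, that is, $\gamma_p\ge s$. ∎

The rest of this section proves Lemma 6.

Choose $n_*$ so large that the maps in $\mathcal P_p$ are uniformly bi-Lipschitz on all sets $\{g_a(x):a\in[v]\}$ with $|v|=n_*$. Let $\mathcal K$ be the compact set of pairs whose longest common prefix has length exactly $n_*$. Every distinct pair with a longer common prefix has the form $(wa,wb)$ with $(a,b)\in\mathcal K$.

Write $n=|w|$, $h=g_b-g_a$ and $\zeta_iw=(u_i,\Psi_i)$. Thus $u_i=\tau_wx_i$, where $x_i$ is the base point of $\zeta_i$. By (2), it suffices to find an integer $C_1$ such that, for large $n$, the inequalities
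$$|h(u_0)|\le 2^{-C_1n},\qquad|\Psi_i(g_b(u_i))-\Psi_i(g_a(u_i))|\le 2^{-C_1n}\quad(1\le i\le K)\tag{12}$$
cannot all hold.

If there is no contact over $X$, this follows from compactness. That covers transversal maps with $p>l$. We therefore assume that a contact over $X$ exists. In the transversal cases, compactness gives $c>0$ such that, for pairs in $\mathcal K$ and $u\in X$,
$$|h(u)|\le c\ \Longrightarrow\ |Dh(u)^{\mathsf T}e|\ge c\ \text{ for every unit vector }e.\tag{13}$$

### 5.1. Case (a)

Put $J_j(x)=D\tau_{w_j}(\tau_{w|j-1}x)$, $P_j=J_j\cdots J_1$ and $t_j=\prod_{i\le j}\|J_i(x_0)\|$. Scalar bounded distortion and the inequality in (a) give, for some $\vartheta<1$,
$$\|P_j(x)\|\le Ct_j,\qquad\|P_j(x_0)^{-1}\|\,t_j^{1+\alpha}\le\vartheta^j.$$
We also have $\|J_{j+1}(x_0)^{-1}J_{j+1}(x)-I\|\le C(t_j|x-x_0|)^\alpha$. Hence $Q_j=P_j(x_0)^{-1}P_j(x)$ satisfies $Q_{j+1}=(I+O(\vartheta^j|x-x_0|^\alpha))Q_j$. With $P=P_n(x_0)$, it follows that
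$$\tau_wx-\tau_wx_0=P\big(x-x_0+O(|x-x_0|^{1+\alpha})\big).\tag{14}$$

Take $K=l$ and a small $\epsilon>0$. Choose typical $x_i$ within $\epsilon^2$ of $x_0+\epsilon\mathbf e_i$, where $\mathbf e_i$ is the $i$th coordinate vector, and choose minimal $q$-states over them. By (14), the vectors $P^{-1}(u_i-u_0)$ form a basis that is nondegenerate uniformly in $w$.

Put $t=t_n$ and choose $C_1$ with $2^{C_1}\ge\beta_+^2$, so that $2^{-C_1n}\le t^{1+\alpha}$. Suppose (12) holds. Then $|u_i-u_0|+|h(u_i)|\le Ct$. Taylor's formula for $\Psi_i$ places $h(u_i)$ within $Ct^{1+\alpha}$ of $W_{\zeta_iw}(a)$.

By Lemmas 1 and 4, this subspace makes an angle $O(t^\alpha)$ with the proper subspace $W=W_{\zeta_0w}(a)$. So for a unit vector $e\perp W$ we have $|e\cdot h(u_i)|\le Ct^{1+\alpha}$. Taylor's formula for $h$ gives
$$|Dh(u_0)^{\mathsf T}e\cdot(u_i-u_0)|\le Ct^{1+\alpha}\qquad(1\le i\le l).$$
Therefore $|Dh(u_0)^{\mathsf T}e|\le C\|P^{-1}\|t^{1+\alpha}\le C\vartheta^n$. This contradicts (13) for large $n$.

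### 5.2. Random base points

Now let $T$ be $C^\infty$. Write $\|F\|_r$ for the maximum over $X$ of the norms of the derivatives of $F$ of orders $0,\dots,r$.

**Lemma 7.** For every $R>0$ there are $r\in\mathbb N$ and $c>0$ such that the following holds for large $n$. If $F:X\to\mathbb R^p$ satisfies $\|F\|_r\le2^n$, and $\|F\circ\tau_v\|_0\ge2^{-Rn}$ for all $|v|=n$, then
$$m\{|F|<2^{-(R+1)n}\}\le2^{-cn}.$$

*Proof.* Choose $r$ with $\beta^r>2^{2R+4}$. We claim that there are $\ell$ and $\eta>0$ such that, for every $f\in C^r(X)$ and $|v|=\ell$, we have $\|f\circ\tau_v\|_r\le\|f\|_r$ and
$$\sup_{X_0}|f|\le\eta\|f\|_r\ \Longrightarrow\ \|f\circ\tau_v\|_r\le2^{-(2R+4)\ell}\|f\|_r.\tag{15}$$
The first assertion follows from the chain rule for large $\ell$.

For (15), normalise $\|f\|_r=1$. The interior of $X_0$ is dense in $X_0$, so by Arzelà–Ascoli all derivatives of order less than $r$ are $o(1)$ on $X_0$ as $\eta\to0$. The set $\tau_vX$ meets $X_0$ and has diameter $O(\beta^{-\ell})$. Taylor's formula gives $|D^jf|\le C_r\beta^{-(r-j)\ell}+o(1)$ on it, for $j\le r$. The chain rule gives $\|f\circ\tau_v\|_r\le C_r\beta^{-r\ell}+o(1)$. Choose $\ell$ large and then $\eta$ small.

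Let $i_1,i_2,\dots$ be independent letters with the weights of $\theta$. The point $x\in\bigcap_t\tau_{i_1}\circ\dots\circ\tau_{i_t}(X)$ has law $m$. Put $F_t=F\circ\tau_{i_1}\circ\dots\circ\tau_{i_t}$. Then $\|F_t\|_r\ge2^{-Rn}$ for $t\le n$.

Call a multiple $t$ of $\ell$ with $0\le t\le n-\ell$ *good* if $\sup_{X_0}|F_t|>\eta\|F_t\|_r$. By (15), at most $n/(2\ell)$ of these multiples are not good. So at least $n/(2\ell)-1$ are good.

Choose $\ell'$ with $\beta^{-\ell'}\operatorname{diam}X\le\eta/2$. At a good time $t$, some choice of the next $\ell'$ letters forces
$$|F(x)|\ge\tfrac\eta2\|F_t\|_r\ge2^{-(R+1)n}.$$
This choice has conditional probability at least $(\min_i\theta[i])^{\ell'}$. Successive good times, selected at least $\ell'$ apart, are stopping times, and their number is at least a constant times $n$. The probability of failing at all of them is exponentially small. ∎

We apply the lemma as follows. Retain one pair of $\mathcal K$ for each occurring pair of prefixes of length $C_1n$. Replacing $(a,b)$ by its representative preserves (12) up to a constant factor. Only exponentially many triples $(w,a,b)$ then remain for each $n$.

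For suitable $R$ and $C_1$, we will attach to each triple with $|h(u_0)|\le\beta^{-n}$ a function $F$ such that:

1. $F$ does not depend on $\zeta_1,\dots,\zeta_K$, and satisfies the hypotheses of Lemma 7 for large $n$;
2. for large $n$, (12), even with an extra constant factor, implies $|F(x_i)|<2^{-(R+1)n}$ for $1\le i\le K$.

We take $2^{C_1}>\beta$, so the other triples already violate (12). Choose $x_1,\dots,x_K$ independently with law $m$. For a given triple, the conclusion of property 2 has probability at most $2^{-cKn}$. If $K$ is large, a union bound and the Borel–Cantelli lemma exclude it for all triples and all large $n$. The points $x_i$ are almost surely typical, and any minimal $q$-states over them then satisfy Lemma 6.

### 5.3. The smooth case with $q=p$

Here only finite contact is needed. Take $F=h\circ\tau_w$, which is bounded in every $C^r$.

By compactness, there are $k$ and $c>0$ with $\max_{j\le k}|D^jh(u)|\ge c$ for all $u\in X$ and all pairs in $\mathcal K$. By Taylor's formula, $\sup|h|\ge ct^k$ on every ball in $X$ of small radius $t$. For $|v|=n$, the set $\tau_w\tau_vX$ contains a ball of radius $c\beta_+^{-2n}$. This gives property 1 when $2^R>\beta_+^{2k}$.

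Each $\Psi_i$ belongs to $\mathcal P_p$, so (12) implies $|h(u_i)|\le C2^{-C_1n}$. Property 2 follows for $C_1>R+1$.

### 5.4. The smooth case with $q<p$

Now (b) holds. The maps $\Psi_i$ are not known to depend smoothly on $u_i$. We will recover their level sets to high order by interpolation, in the spirit of Journé [J].

**Lemma 8.** For every $k$ there is $c>0$ such that each set $G_\zeta(\Sigma)$, $\zeta\in\mathcal Z_p$, contains nodes for polynomial interpolation of degree at most $k$ whose Vandermonde determinant has modulus at least $c$.

*Proof.* By compactness it suffices to show that no nonzero polynomial vanishes on $G_\zeta(\Sigma)$.

Call a state *flat* if its random vector is constant. Suppose that a subspace $V$ satisfies
$$\pi_V(g_b(x)-g_a(x))=o(\lambda_{a|n})\quad\text{uniformly for }b\in[a|n].\tag{16}$$
Then any limit point of $(x,\widehat{\pi_V})(a|n)$ is a flat $(\dim V)$-state.

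If a nonzero polynomial vanishes on $G_\zeta(\Sigma)$, take one of least degree. Its gradient is nonzero at some $G_\zeta(a)$, so (16) holds for a line $V$. Let $t\ge1$ be the largest integer for which a flat $t$-state exists.

Flat $t$-states form a closed set invariant under $\zeta\mapsto\zeta w$. So there is one over every point of $X_0$. Slices depend only on $x$ modulo $\mathbb Z^l$, so there is a flat $t$-state $\zeta_x$ over every $x\in X$.

For two flat $t$-states, (7) gives (16) with $V=(\ker L_a)^\perp+(\ker L_a')^\perp$. By maximality of $t$, the two kernels coincide. Thus $W_{\zeta_x}(a)=B_a(u,x)W_{\zeta_u}(a)$ for all $u,x,a$.

Take a contact $(u,a,b)$ with $u\in X$. Flatness and Taylor's formula place $g_b(x)-g_a(x)$ within $O(|x-u|^2)$ of $W_{\zeta_x}(a)$, and hence of the fixed proper subspace $W_{\zeta_u}(a)$. This contradicts the surjectivity of $D(g_b-g_a)(u)$. ∎

Choose $R$, $k$ and $C_1$ successively so that
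$$2^R>\beta_+^2,\qquad\beta^k>2^{R+1},\qquad2^{C_1}>\beta^{k+1}.$$
Put $t=\beta^{-n}$, and consider a triple $(w,a,b)$ with $|h(u_0)|\le t$. Let $\Omega$ be the set of $u\in X$ with $|u-u_0|\le t\operatorname{diam}X$. It contains $\tau_wX$.

*Construction of $F$.* Put $W=W_{\zeta_0w}(a)$. A subspace near $W$ is the graph of a linear map $W\to W^\perp$, which we call its *slope*.

Let $v$ be the shortest prefix of $a$ with $\lambda_v\le t$. By Lemma 8 and (2), there are sequences $a^j\in[v]$ such that
$$y_j(u)=(g_{a^j}(u)-g_a(u))/t$$
are bounded, uniformly nondegenerate interpolation nodes of degree $k$ at $u=u_0$. They remain so on all of $\Omega$ for large $n$, because $\|g_{a^j}-g_a\|_{C^1}\to0$.

Let $S_u(y)$ be the matrix-valued polynomial of degree at most $k$ in $y$ whose value at $y_j(u)$ is the slope of
$$B_{a^j}(u_0,u)\,W_{\zeta_0w}(a^j).$$
Write $h(u)/t=(h_1(u),h_2(u))\in W\oplus W^\perp$. For $0\le r\le1$, solve
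$$\eta_u'(r)=S_u\big(rh_1(u),\eta_u(r)\big)\,h_1(u),\qquad\eta_u(0)=0.\tag{17}$$
Define $F_0(u)=h_2(u)-\eta_u(1)$ and $F=F_0\circ\tau_w$.

*Property 1.* Use the variable $(u-u_0)/t$ on $\Omega$. In this variable, the nodes and $h/t$ are bounded with all their derivatives. By Lemma 1 and the smoothness of $\Psi_0$, the interpolated slopes are $O(t)$ with all their derivatives. The same therefore holds for the coefficients of $S_u$. So (17) is solvable on $[0,1]$, and $\eta_u(1)$ is $O(t)$ with all its derivatives.

The map $(\tau_w-u_0)/t$ has bounded derivatives of every order. Hence so does $F$.

By (13), the derivative of $F_0$ in the rescaled variable is within $O(t)$ of the fixed linear map $\pi_{W^\perp}Dh(u_0)$, which has norm at least $c$. For $|v'|=n$, the set $\tau_w\tau_{v'}X$ contains a ball of radius $c\beta_+^{-2n}$. Thus $\|F\circ\tau_{v'}\|_0\ge c\beta_+^{-2n}\ge2^{-Rn}$ for large $n$.

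*Property 2.* Fix $i\ge1$ and put $u=u_i$. Let $S^*(y)$ be the slope of $\ker D\Psi_i(g_a(u)+ty)$. On bounded sets it is well defined for large $n$, and its derivatives of order $k+1$ are $O(t^{k+1})$. By Lemma 4, it agrees with $S_u$ at all the nodes. Hence $S^*-S_u=O(t^{k+1})$ on bounded sets.

Let $\eta^*$ solve (17) with $S^*$ in place of $S_u$. Grönwall's inequality gives $|\eta^*(1)-\eta_u(1)|\le Ct^{k+1}$.

The map $\Psi_i$ is constant along the curve $g_a(u)+t(rh_1(u),\eta^*(r))$. Near $g_a(u)$ it is uniformly bi-Lipschitz on translates of $W^\perp$. Since $g_b(u)=g_a(u)+t(h_1(u),h_2(u))$, (12) gives
$$|h_2(u)-\eta^*(1)|\le C2^{-C_1n}/t\le Ct^k.$$
Thus $|F(x_i)|\le Ct^k<2^{-(R+1)n}$ for large $n$. This completes the proof of Lemma 6, and hence of Proposition 2. ∎

## 6. Proofs of Theorems A and B

Let $\mu_x$ be the law of $g_a(x)$ under $\theta$. The next lemma uses a submultiplicativity argument of Peres and Solomyak [PS].

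**Lemma 9.** For every $\epsilon>0$ there are $C,c>0$ such that, for all $x\in X$ and $r>0$,
$$\theta\{a:\mu_x(B(g_a(x),r))>r^{\gamma_p-\epsilon}\}\le Cr^c.$$

*Proof.* For $0<t\le1$ put $S_n=\sup_\mu\sum_Q\mu(Q)^{1+t}$. Here $\mu$ ranges over the laws of $G_\zeta$ with $\zeta\in\mathcal Z_p$, and $Q$ over the dyadic cubes of level $n$. For any probability $\mu$ and fixed $A$, Hölder's inequality gives
$$\int\mu(B(y,A2^{-n}))^t\,d\mu(y)\le C_A^t\sum_Q\mu(Q)^{1+t},\tag{18}$$
with $C_A$ independent of $t$.

Decompose the law of $G_\zeta$ as $\mu=\sum_w\theta[w]\mu^w$, according to the values $w$ of $\xi_n$. For a cube $Q$ of level $n+k$, let $\Theta(Q)$ be the total weight of the $w$ with $\mu^w(Q)>0$. Jensen's inequality gives
$$\mu(Q)^{1+t}\le\Theta(Q)^t\sum_w\theta[w]\,\mu^w(Q)^{1+t}.$$
If $\mu^w(Q)>0$, then $\Theta(Q)\le\mu(B(y,C2^{-n}))$ for every $y\in\operatorname{supp}\mu^w$. Also $\sum_Q\mu^w(Q)^{1+t}\le C^tS_k$, by (2) and (18). Summing over $Q$ and using (18) again gives $S_{n+k}\le C^tS_nS_k$, with $C$ independent of $t$.

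For fixed $k$ we have $\log S_k\le-te_p(k)+O_k(t^2)$. Choosing $k$ large and then $t$ small yields $S_n=O(2^{-nt(\gamma_p-\epsilon/2)})$. Now apply (18) and Markov's inequality. ∎

**Proof of Theorem A.** Let $0<s<d_0$. Since $P(s\log\lambda)>0$, we may use sufficiently long blocks as letters so that $\sum_i\inf\|Df_{i,x}\|^s\ge1$. Bernoulli weights proportional to these summands satisfy (1).

In each of the three cases, Proposition 2 gives $\gamma_p\ge\min(s,p)$. By Lemma 9 and Borel–Cantelli, every $\mu_x$ has lower local dimension at least $\gamma_p$ almost everywhere. Letting $s\uparrow d_0$ gives
$$\dim_H\Delta(x)\ge\dim_H\rho\Delta(x)\ge\min(d_0,p)\quad\text{for every }x.$$

For the upper bounds, let $\mathbf f_{w,x}$ be the composition of the full fibre maps $(\nu,\psi)$ corresponding to $f_{w,x}$. Its derivative is block triangular. Since $\kappa\le\vartheta\lambda$ for some $\vartheta<1$, its $z$-block is $O(\vartheta^{|w|}\lambda_w)$ and its off-diagonal block is $O(\lambda_w)$. So the part of $\Delta(x)$ coded by $[w]$ has diameter $O(\lambda_w)$.

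For $s>d_0$ we have $\sum_w\lambda_w^s<\infty$, so $\xi_j$ takes $O(2^{js})$ values. Thus $\Delta(x)$ is covered by $O(r^{-s})$ balls of radius $r$, and $\rho\Delta(x)$ by $O(r^{-\min(s,p)})$ such balls, uniformly in $x$. This proves the statements about slices.

The leaves are uniformly Lipschitz, so covering the whole sets costs an additional factor $O(r^{-l})$. Conversely, if every slice of a compact set over $\mathbb T^l$ has Hausdorff dimension at least $t$, then the set has Hausdorff dimension at least $l+t$ [Ma, Theorem 7.7]. ∎

**Proof of Theorem B.** Let $\kappa_w$ be the supremum of the norm of the $z$-block of $D\mathbf f_{w,x}$. By conformality it has the same distortion properties as $\lambda_w$. The block form gives $\|(D\mathbf f_{w,x})^{-1}\|\le C/\kappa_w$. Note that $d_1>p$.

The part of $\Delta(x)$ coded by $[w]$ lies within $C\kappa_w$ of a $C\lambda_w$-Lipschitz image of $E$. It is therefore covered by $O((\lambda_w/\kappa_w)^p)$ balls of radius $\kappa_w$. For $s>d_1$ we have $\sum_w\lambda_w^p\kappa_w^{s-p}<\infty$. Stopping when $\kappa_w\asymp r$ gives a cover of $\Delta(x)$ by $O(r^{-s})$ balls of radius $r$.

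Now let $p<s<d_1$. Using long blocks as before, choose $\theta$ with
$$\theta[w]\le\lambda_w^p\kappa_w^{s-p}\le\lambda_w^p.$$
Proposition 2, with exponent $p$ in (1), gives $\gamma_p=p$.

Let $\Gamma_a(x)\in\Delta(x)$ be the point coded by $a$, and let $w=a|n$. Fix a small $\epsilon_0>0$. The image under $\mathbf f_{w,x}$ of the $\epsilon_0$-ball about $\Gamma_{\sigma^na}(\tau_wx)$ contains $B=B(\Gamma_a(x),c\kappa_w)$.

If $\Gamma_b(x)\in B$, injectivity of $T^n$ shows that $b\in[w]$ and that $\Gamma_{\sigma^nb}(\tau_wx)$ lies in this $\epsilon_0$-ball. Since $\widehat f_{w,x}$ is bi-Lipschitz on small balls,
$$|g_{\sigma^nb}(\tau_wx)-g_{\sigma^na}(\tau_wx)|\le C\kappa_w/\lambda_w\le C\vartheta^n.$$
Apply Lemma 9 at the point $\tau_wx$, conditionally on $w$, and then Borel–Cantelli. For almost every $a$ and all large $n$,
$$\theta\{b:\Gamma_b(x)\in B\}\le C\theta[w](\kappa_w/\lambda_w)^{p-\epsilon}\le C\kappa_w^{s-\epsilon}.$$
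Successive radii $c\kappa_{a|n}$ have bounded ratios, so $\dim_H\Delta(x)\ge s-\epsilon$. Let $\epsilon\downarrow0$ and $s\uparrow d_1$. The statement about $\Delta$ follows as in Theorem A. ∎

## 7. Proof of Theorem C

The dichotomy below is a nonlinear counterpart of one proved by Ren and Shen [RS] for linear fibre maps.

The functions $g_a$ are analytic on $\mathbb R$, since the limit defining them converges uniformly on a complex neighbourhood of each compact interval. If finite contact fails, then $g_a\equiv g_b$ on $\mathbb R$ for some $a\ne b$.

The rest of the argument is topological. Every expanding circle map is topologically conjugate to a linear one, so we may assume $\varphi(x)=Lx$ with $L=\pm N$. Backward orbits form the compact connected group
$$\mathbb S=\{(\omega_j)_{j\ge0}\in\mathbb T^{\mathbb N_0}:L\omega_{j+1}=\omega_j\}.$$
Multiplication by $L$ is an automorphism of $\mathbb S$. The subgroup $\mathbb S_0=\{\omega_0=0\}$ is the group of $N$-adic integers, and is torsion-free.

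Let $Y(\omega)$ be the $y$-coordinate of the point of $\Delta$ with backward base orbit $\omega$. The function $Y$ is continuous, and $Y(L\omega)=\nu(\omega_0,Y(\omega))$.

The backward orbits along the leaf $a$ form a coset of the dense subgroup $\{(x/L^j)_j:x\in\mathbb R\}$. Those along $b$ differ from them by a constant $\omega^*\in\mathbb S_0\setminus\{0\}$. Hence $Y(\omega+\omega^*)=Y(\omega)$ for all $\omega\in\mathbb S$.

Fix $\eta\in\mathbb S_0$ and consider the closed set
$$\mathcal N=\{\omega:Y(\omega+\eta)=Y(\omega)\}.$$
It is nonempty, because $\mathbb S$ is connected and $Y(\cdot+\eta)-Y$ has zero Haar integral.

Each $\nu(x,\cdot)$ is strictly monotone. So $\omega\in\mathcal N$ if and only if $Y(L^n\omega+L^n\eta)=Y(L^n\omega)$. It follows that $\mathcal N$ is invariant under translation by $L^{-n}\omega^*$ for every $n\ge0$.

These elements generate a dense subgroup. Indeed, every character of $\mathbb S$ has the form $\omega\mapsto k\omega_i$ with $k\in\mathbb Z$. If it annihilates them all, then $k\omega_j^*=0$ for all $j\ge i$. Thus $k\omega^*=0$, and so $k=0$.

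Hence $\mathcal N=\mathbb S$ for every $\eta\in\mathbb S_0$. So $Y$ depends only on $\omega_0$, and $\rho\Delta$ is the graph of the analytic function $g_a$ on the circle.

Finally, suppose that $d=1$ and that this alternative holds. Fix $\eta\in\mathbb S_0\setminus\{0\}$. The same connectedness argument, applied to the $z$-coordinate, gives $\omega$ such that $\omega$ and $\omega+\eta$ have equal $z$-coordinates. Their $x$- and $y$-coordinates also agree. One point of $\Delta$ therefore has two backward orbits, and $T$ is not injective. ∎
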